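\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ip}{\lrcorner\,}
\newcommand{\w}{\wedge}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The optimal range of the Chern--Simons--Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Hopf map $\Sp^{2n+1}\to\CP^n$ minimizes the conformally invariant K\"ahler $p$-energy in its homotopy class if and only if $2p\le n+1$. Minimality in this range was known for odd $n$. For even $n$ we derive it from a sharp inequality for closed $2$-forms, and we find all optimizers. For $2p>n+1$ we show that the energy has infimum zero in every homotopy class, so that the Chern--Simons--Sobolev inequality fails with any positive constant.
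\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Give $\CP^n$ the Fubini--Study metric for which the Hopf map $\pi:\Sp^{2n+1}\to\CP^n$ is a Riemannian submersion, and write $\omega$ for the K\"ahler form. If $u:\Sp^{2n+1}\to\CP^n$ is smooth and $\rd\alpha=u^*\omega$, put
\[
\CS(u)\coloneqq\int_{\Sp^{2n+1}}\alpha\w(\rd\alpha)^n .
\]
The ratio $\CS(u)/\CS(\pi)$ is an integer which determines the homotopy class of $u$, see \cite[Section 2.5]{Z26}. Zhang \cite{Z26} introduced the K\"ahler $p$-energies
\[
\E_p(u)\coloneqq\int_{\Sp^{2n+1}}|u^*(\omega^p)|^{\frac{2n+1}{2p}}\,\rd V,\qquad p=1,\dots,n,
\]
which are invariant under conformal maps of the domain and symplectic maps of the target. He asked whether $\pi$ minimizes $\E_p$ in its homotopy class, uniquely up to these symmetries, and proved this for odd $n$ and $2p\le n+1$. We answer the question for all $n$ and $p$. Set $N_p\coloneqq|\omega^p|=p!\binom np^{1/2}$.

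\begin{theorem}\label{thm:main}
Let $1\le p\le n$.
\begin{enumerate}
\item If $2p\le n+1$, every smooth $u:\Sp^{2n+1}\to\CP^n$ satisfies
\begin{equation}\label{eq:CSS}
\E_p(u)\ge\frac{2\sqrt\pi}{n!}\,N_p^{\frac{2n+1}{2p}}\,|\CS(u)|^{\frac{2n+1}{2n+2}},
\end{equation}
with equality for the Hopf map. The minimizers of $\E_p$ in the Hopf class are the maps $h\circ\pi\circ\Phi$, with $h$ a symplectic diffeomorphism of $\CP^n$ and $\Phi\in\mathrm{Conf}^+(\Sp^{2n+1})$.
\item If $2p>n+1$, the infimum of $\E_p$ over the smooth maps in any homotopy class is zero. It is not attained in any nontrivial class.
\end{enumerate}
\end{theorem}

For odd $n$, part (1) is \cite[Theorem 1.1]{Z26}, and we do not reprove it. Our results are part (1) for even $n$ and part (2) for all $n$. The former holds for arbitrary closed $2$-forms.

\begin{theorem}\label{thm:even}
Let $n\ge2$ be even and $1\le p\le n/2$. Every smooth $2$-form $F=\rd\alpha$ on $\Sp^{2n+1}$ satisfies
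\[
\int_{\Sp^{2n+1}}|F^p|^{\frac{2n+1}{2p}}\,\rd V\ge\frac{2\sqrt\pi}{n!}\,N_p^{\frac{2n+1}{2p}}\,\Big|\int_{\Sp^{2n+1}}\alpha\w F^n\Big|^{\frac{2n+1}{2n+2}} .
\]
If the right-hand side is nonzero, equality holds if and only if $F=t\,\Phi^*\pi^*\omega$ for some $t>0$ and some conformal transformation $\Phi$.
\end{theorem}

For odd $n$, the Chern--Simons integral is the helicity of the single form $F^{(n+1)/2}$, and Zhang applies the sharp curl--Sobolev inequality of Wang--Zhang \cite{WZ26} to it. For even $n$ we must pair two forms of different degrees, $F^{n/2}$ and $F^{n/2+1}$. When $n\ge4$ we apply a weighted Weitzenb\"ock formula to the co-closed potential of $F^{n/2}$. This produces a cross term without a sign. The identity $F^{n+1}=0$ bounds that term by the angle between the potential and $*F^{n/2+1}$, and the same angle lowers the Chern--Simons integral by enough to compensate. We conclude with the sharp Aubin inequality, proved in a recent preprint of Wei--Yan--Ye \cite{WYY26}. The case $n=2$ needs a separate variational argument.

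Part (2) of Theorem~\ref{thm:main} follows from a pointwise statement. The $k$-dilation of a Lipschitz map $u$ is $\|\Lambda^k\rd u\|_{L^\infty}$.

\begin{theorem}\label{thm:dil}
Let $n+2\le k\le 2n$. Every homotopy class of maps $\Sp^{2n+1}\to\CP^n$ contains Lipschitz maps of arbitrarily small $k$-dilation.
\end{theorem}

In dimension three, conformally invariant energies of the Hopf map were studied by Rivi\`ere \cite{Riv98} and by Aratyn--Ferreira--Zimerman \cite{AFZ99}, and the sharp results are due to Wang--Zhang \cite{WZ26}. Our Weitzenb\"ock estimates belong to the family of refined Kato inequalities \cite{GM75,CGH00}. Estimates of this kind were combined with Sobolev inequalities by Frank--Loss \cite{FL22} in their work on zero modes. The conformal balancing that we use goes back to Hersch \cite{Her70}.

The closest predecessor of Theorem~\ref{thm:dil} is Guth's $h$-principle \cite{Guth13}: if $m>m'$ and $k>(m+1)/2$, every map $\Sp^m\to\Sp^{m'}$ is homotopic to maps of arbitrarily small $k$-dilation. Kumanduri \cite{Kum21} adapted it to extensions over balls. We follow Guth's strategy, which is to re-embed a neighborhood of a low-dimensional complex, unknot it, and collapse its complement to dimension $k-1$. His construction takes place over one ball in the target sphere, where the map is a product. For the target $\CP^n$ the complement of a ball also carries topology. We therefore work on the whole Berger sphere, and obtain the embedding from a uniform version of the immersion theorem.

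\medskip
\noindent\textit{Organization of the paper.}
Section~\ref{sec:pre} fixes notation and states the results we quote. Section~\ref{sec:even} proves Theorem~\ref{thm:even} and Theorem~\ref{thm:main}(1). Section~\ref{sec:zero}, which is independent of it, proves Theorem~\ref{thm:dil} and Theorem~\ref{thm:main}(2).

\section{Preliminaries}\label{sec:pre}

From now on $m=2n+1$. The symbol $\fint$ denotes the average over the round sphere $\Sp^m$, and $\|\cdot\|_q$ is the corresponding $L^q$ norm. Vectors are identified with $1$-forms. Since $m$ is odd, $*^2=\mathrm{id}$.

\subsection{Exterior calculus}

\begin{lemma}\label{lem:W}
Let $\chi$ be a $j$-form of class $H^1$ on $\Sp^m$ and $w=|\chi|$. On $\{w>0\}$ put $\varphi=\chi/w$ and $W=2\nabla w/w$, define $\nabla\varphi$ almost everywhere by the quotient rule, and set
\[
I\coloneqq|\rd\varphi|^2+|\rd^*\varphi|^2-|\nabla\varphi|^2+\la W\w\varphi,\rd\varphi\ra-\la W\ip\varphi,\rd^*\varphi\ra .
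\]
Put $I=0$ on $\{w=0\}$. Then
\begin{equation}\label{eq:W}
j(m-j)\fint w^2=\fint w^2I .
\end{equation}
Moreover, for every tangent vector $X$,
\begin{equation}\label{eq:GM}
|\nabla\varphi|^2+|X|^2\ge\frac{|\rd\varphi+X\w\varphi|^2}{j+1}+\frac{|\rd^*\varphi-X\ip\varphi|^2}{m-j+1}.
\end{equation}
\end{lemma}

\begin{proof}
On $j$-forms the Hodge Laplacian is $\Delta=\nabla^*\nabla+j(m-j)$, so
\[
j(m-j)\fint w^2=\fint\big(|\rd\chi|^2+|\rd^*\chi|^2-|\nabla\chi|^2\big).
\]
The integrand vanishes almost everywhere on $\{w=0\}$. Elsewhere it equals $w^2I$, because $\la\nabla\varphi,\varphi\ra=0$ and $|W\w\varphi|^2+|W\ip\varphi|^2=|W|^2$.

Every tensor $T=\sum e^i\otimes T_i$ in $\R^m\otimes\Lambda^j\R^m$ satisfies
\[
|T|^2\ge\frac{|\sum e^i\w T_i|^2}{j+1}+\frac{|\sum e_i\ip T_i|^2}{m-j+1},
\]
since the two terms are the squared norms of its projections to two orthogonal subspaces \cite{GM75}. The choice $T=\nabla\varphi+X\otimes\varphi$ gives \eqref{eq:GM}.
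\end{proof}

\subsection{Powers of a two-form}

At a point, write $F=\sum_{i=1}^n\lambda_ie^{2i-1}\w e^{2i}$ in an orthonormal coframe, with $\lambda_i\ge0$. With $\sigma_p$ the elementary symmetric polynomials, define
\[
\rho_p\coloneqq\big(|F^p|/N_p\big)^{\frac1{2p}}=\Big(\sigma_p(\lambda_1^2,\dots,\lambda_n^2)\big/\tbinom np\Big)^{\frac1{4p}} .
\]
The norm $\|\rho_p\|_m$ is conformally invariant. As in \cite{Z26}, we use Maclaurin's inequality
\begin{equation}\label{eq:Mac}
\rho_1\ge\rho_2\ge\dots\ge\rho_n .
\end{equation}
If $\rho_p=\rho_{p+1}>0$ at a point, then all $\lambda_i$ equal $\rho_p^2$ there. Since $F^{n+1}$ has degree $m+1$, every vector $X$ satisfies
\begin{equation}\label{eq:orth}
\la X\ip F^p,*F^{n+1-p}\ra\,\rd V=(X\ip F^p)\w F^{n+1-p}=\tfrac{p}{n+1}\,X\ip F^{n+1}=0 .
\end{equation}

\subsection{The Chern--Simons invariant}

For $F=\rd\alpha$ set
\[
Q(F)\coloneqq\frac1{\pi^{n+1}}\int_{\Sp^m}\alpha\w F^n=\frac2{n!}\fint\la\alpha,*F^n\ra .
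\]
Then $Q(\pi^*\omega)=1$, and the inequality in Theorem~\ref{thm:even} reads
\begin{equation}\label{eq:goal}
|Q(F)|\le\|\rho_p\|_m^{m+1}.
\end{equation}
We write $\theta$ for the $1$-form dual to the unit field $z\mapsto iz$ on $\Sp^m\subset\mathbb C^{n+1}$, so that $\rd\theta=2\pi^*\omega$.

\begin{lemma}\label{lem:rigid}
Let $F$ be smooth and closed, with $Q(F)=1$ and $\lambda_1=\dots=\lambda_n=1$ everywhere. Then $F=R^*\pi^*\omega$ for some $R\in\mathrm{SO}(m+1)$.
\end{lemma}

\begin{proof}
Choose $\alpha$ co-closed. The first eigenvalue of $\Delta$ on co-closed $1$-forms is $4n$, and its eigenforms are dual to Killing fields \cite{IT78}. As $|F|^2=n$ and $|F^n|=n!$,
\[
1=Q(F)\le2\|\alpha\|_2\le\|F\|_2/\sqrt n=1 .
\]
Hence $2\alpha=*F^n/n!$ is dual to a Killing field $x\mapsto Jx$ of unit length. The matrix $J$ is skew and orthogonal, so it is orthogonally conjugate to multiplication by $i$. Thus $F=R^*\pi^*\omega$ with $R$ orthogonal, and $\det R=Q(F)=1$.
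\end{proof}

\subsection{The sharp Aubin inequality}

\begin{theorem}[Wei--Yan--Ye {\cite[Theorem 1.1]{WYY26}}]\label{thm:Aubin}
Let $m\ge3$, and let $w\in H^1(\Sp^m)$ satisfy $\fint x\,|w|^{\frac{2m}{m-2}}=0$. Then
\[
\|w\|_{\frac{2m}{m-2}}^2\le\|w\|_2^2+\beta_m\|\nabla w\|_2^2,\qquad\beta_m\coloneqq\frac{4\cdot2^{-2/m}}{m(m-2)} .
\]
\end{theorem}

To arrange the barycenter condition we use the standard family $\Phi_a\in\mathrm{Conf}^+(\Sp^m)$, where $a\in\R^{m+1}$ and $|a|<1$. The conformal factor of $\Phi_a$ is $J_a(x)=(1-|a|^2)/|x-a|^2$.

\subsection{Immersions and triangulations}\label{sec:top}

A \emph{framing} of an $m$-manifold $V$ is an $\R^m$-valued $1$-form $\Theta$ which is invertible at each point. A \emph{formal immersion} is a pair $(f,\Theta)$ consisting of a smooth map $f:V\to\R^m$ and a framing. It is \emph{holonomic} where $\Theta=\rd f$. We quote four facts. The first two are cases of the $h$-principle for open manifolds, see \cite{Phi67} and \cite[Section 7.2]{EM02}.
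\begin{enumerate}
\item[(T1)] If $V$ is an open manifold, two immersions $V\to\R^m$ whose differentials are homotopic as framings are regularly homotopic.
\item[(T2)] Let $V$ be an open ball and $Z\subset V$ a compact set with connected complement. A formal immersion which is holonomic near $Z$ can be deformed to a holonomic one, keeping it fixed near $Z$.
\item[(T3)] A closed ball in $\R^{m-1}$ has a $C^1$ isometric embedding into any open ball of $\R^m$ (Nash--Kuiper \cite{Kui55}).
\item[(T4)] A closed Riemannian $m$-manifold has a triangulation which is $C$-bi-Lipschitz for the path metric making all simplices regular of side one. Here $C$ depends only on $m$, a bound for the curvature, and a lower bound for the injectivity radius \cite{Bow}; see also \cite{BDG18}.
\end{enumerate}

\section{The Hopf map is minimizing for even \texorpdfstring{$n$}{n}}\label{sec:even}

Let $n=2\ell$. By \eqref{eq:Mac} it suffices to prove Theorem~\ref{thm:even} for $p=\ell$: equality for a smaller $p$ forces equality for $p=\ell$, and the forms $t\,\Phi^*\pi^*\omega$ give equality for every $p$. Using a reflection, we may assume $Q(F)>0$.

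Put $\rho=\rho_\ell$ and
\[
A\coloneqq F^\ell/N_\ell\in\Omega^n,\qquad B\coloneqq *F^{\ell+1}/N_{\ell+1}\in\Omega^{n-1}.
\]
Then $|A|=\rho^n$ and $|B|=\rho_{\ell+1}^{n+2}\le\rho^{n+2}$. Let $\gamma$ be the co-closed $(n-1)$-form with $\rd\gamma=\sqrt{n(n+2)}\,A$. Since $N_\ell N_{\ell+1}=\frac{n!}2\sqrt{n(n+2)}$, Stokes' theorem gives
\begin{equation}\label{eq:Q}
Q(F)=\fint\la\gamma,B\ra .
\end{equation}
We write $|\gamma|=b^{n-1}$. For $F=\pi^*\omega$ we have $b=\rho=1$.

\subsection{An algebraic lemma}

\begin{lemma}\label{lem:alg}
At a point where $\rho>0$, let $X$ be a unit vector and $\varphi$ a unit $(n-1)$-form. Put $z=\rho^{-n}\la X\w\varphi,A\ra$ and $c=\rho^{-n-2}\la\varphi,B\ra$. Then $z^2\le1-c^2$. If $n=4$, then
\begin{equation}\label{eq:alg4}
7z^2\le\big(4+3|X\w\varphi|^2\big)(1-c^2).
\end{equation}
\end{lemma}

\begin{proof}
Scale $F$ so that $\rho=1$. Let $S=|X\ip A|^2\le1$. We may assume $S>0$. Then $\tau=z^2/S$ is the squared component of $\varphi$ along $X\ip A$. By \eqref{eq:orth}, $B$ is orthogonal to $X\ip A$, so
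\begin{equation}\label{eq:Bessel}
c^2\le|B|^2(1-\tau).
\end{equation}
This proves $z^2\le1-c^2$. Also $z=\la X\w\varphi,X\w(X\ip A)\ra$, whence $\tau\le|X\w\varphi|^2$.

Now let $n=4$. We claim that
\begin{equation}\label{eq:SB}
\sqrt{1-S}+\sqrt{1-|B|^2}\ge\sqrt{3S/4}.
\end{equation}
The quadratic form $X\mapsto|X\ip A|^2$ is diagonal in the basis $e_i$, and \eqref{eq:SB} becomes stronger as $S$ grows. After relabeling we may therefore take $X=e_1$. We may also assume $S\ge1/2$, as otherwise the first term suffices. With $s_i=\sigma_i(\lambda_2^2,\lambda_3^2,\lambda_4^2)$ we have
\[
\lambda_1^2s_1=6S,\qquad s_2=6(1-S),\qquad4|B|^2=\lambda_1^2s_2+s_3 .
\]
Write $s_2=3t^2$, so that $S=1-t^2/2$ and $0\le t\le1$. Maclaurin's inequality gives $s_1\ge3t$ and $s_3\le t^3$. Hence $4|B|^2\le6St+t^3=6t-2t^3$, and
\[
1-|B|^2\ge\tfrac12(1-t)^2(2+t)\ge(1-t)^2 .
\]
The left-hand side of \eqref{eq:SB} is thus at least $t/\sqrt2+1-t\ge1-\frac3{10}t$. The polynomial
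\[
\big(1-\tfrac3{10}t\big)^2-\tfrac34S=\tfrac14-\tfrac35t+\tfrac{93}{200}t^2
\]
has negative discriminant, and \eqref{eq:SB} follows.

By Cauchy--Schwarz and \eqref{eq:SB},
\[
(1-S)\tau+(1-|B|^2)(1-\tau)\ge\tau(1-\tau)\Big(\sqrt{1-S}+\sqrt{1-|B|^2}\Big)^2\ge\tfrac34S\tau(1-\tau).
\]
Together with \eqref{eq:Bessel} this gives
\[
1-c^2\ge\tau+(1-|B|^2)(1-\tau)\ge\tfrac14z^2(7-3\tau).
\]
Since $(7-3\tau)(4+3\tau)\ge28$ on $[0,1]$ and $\tau\le|X\w\varphi|^2$, we obtain \eqref{eq:alg4}.
\end{proof}

\subsection{The co-closed potential}

Define a function $c:\Sp^m\to[-1,1]$ by $\la\gamma,B\ra=b^{n-1}\rho^{n+2}c$, with $c=0$ where $b\rho=0$.

\begin{proposition}\label{prop:energy}
Let $n\ge4$ be even and $w=b^{(m-2)/2}$. There is a constant $\kappa_n>\beta_m$ such that
\[
\|w\|_2^2+\kappa_n\|\nabla w\|_2^2\le\fint b\,\rho^{2n}(2-c^2).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:W} with $j=n-1$ to the $C^1$ form $\chi=b^{1/2}\gamma$, whose length is $w$. On $\{b>0\}$ put $H=\nabla\log b$ and $\Gamma=b^{1-n}\rd\gamma$. Then
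\[
W=(2n-1)H,\qquad\rd\varphi=\Gamma-(n-1)H\w\varphi,\qquad\rd^*\varphi=(n-1)H\ip\varphi .
\]
By \eqref{eq:GM} with $X=0$,
\[
I\le\frac{n-1}n|\rd\varphi|^2+\frac{n+2}{n+3}|\rd^*\varphi|^2+\la W\w\varphi,\rd\varphi\ra-\la W\ip\varphi,\rd^*\varphi\ra .
\]
Substituting, and using $|H\ip\varphi|^2=|H|^2-|H\w\varphi|^2$, we find
\begin{equation}\label{eq:I}
\frac I{n-1}\le\frac{|\Gamma|^2}n+\frac{3n-2}{n(n-1)}\la H\w\varphi,\Gamma\ra-\Big(n+1-\frac4{n+3}\Big)|H|^2-\frac{3(n-1)}{n(n+3)}|H\w\varphi|^2 .
\end{equation}
Lemma~\ref{lem:alg} gives $\la H\w\varphi,\Gamma\ra^2\le(1-c^2)|\Gamma|^2|H|^2$. The cross term in \eqref{eq:I} is therefore at most
\[
\frac{1-c^2}n|\Gamma|^2+y_n|H|^2,\qquad y_n\coloneqq\frac{(3n-2)^2}{4n(n-1)^2}.
\]
When $n=4$ we have $y_4=\frac{25}{36}$, and \eqref{eq:alg4} lets us replace $y_4|H|^2$ by $\frac{25}{63}|H|^2+\frac{25}{84}|H\w\varphi|^2$. The second summand is absorbed by the last term of \eqref{eq:I}, whose coefficient is $-\frac{27}{84}$. In all cases,
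\[
\frac I{n-1}\le\frac{2-c^2}n|\Gamma|^2-D_n|H|^2,\qquad
D_n\coloneqq\begin{cases}\frac{254}{63},&n=4,\\[2pt] n+1-\frac4{n+3}-y_n,&n\ge6.\end{cases}
\]
We have $j(m-j)=(n-1)(n+2)$ and $w^2|\Gamma|^2=n(n+2)\,b\rho^{2n}$. So \eqref{eq:W} yields the asserted estimate with $\kappa_n=4D_n/((n+2)(m-2)^2)$.

The condition $\kappa_n>\beta_m$ is equivalent to
\[
D_n>2^{-2/m}\Big(n+1-\frac3m\Big).
\]
For $n=4$ it holds because $2^{-2/9}<0.86$ and $0.86\cdot\frac{14}3<4.02<\frac{254}{63}$. For $n\ge6$,
\[
n+1-\frac3m-D_n=\frac{5(n-1)}{(n+3)(2n+1)}+y_n\le\frac{25}{117}+\frac{32}{75}<0.65,
\]
since both summands decrease in $n$. On the other hand, $1-e^{-x}\ge x-x^2/2$ and $m\ge13$ give
\[
(1-2^{-2/m})\Big(n+1-\frac3m\Big)\ge\frac m2(1-2^{-2/m})\ge\Big(1-\frac{\log2}{13}\Big)\log2>0.65.\qedhere
\]
\end{proof}

The co-closed potential is not conformally covariant, but Hersch's argument \cite{Her70} still applies to it.

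\begin{lemma}\label{lem:balance}
After replacing $F$ by $\Phi_a^*F$ for a suitable $a$, we have $\fint x\,b^m=0$.
\end{lemma}

\begin{proof}
The potential associated with $\Phi_a^*F$ is $\gamma_a=\sqrt{n(n+2)}\,\rd^*\Delta^{-1}\Phi_a^*A$, and it depends continuously on $a$. Write $|\gamma_a|=b_a^{n-1}$. By \eqref{eq:Q}, H\"older's inequality and conformal invariance,
\[
0<Q(F)\le\|b_a\|_m^{n-1}\|\rho\|_m^{n+2},
\]
so $\|b_a\|_m$ is bounded away from zero.

Let $a\to\xi\in\Sp^m$. Then $|\Phi_a^*A|\le\|A\|_\infty J_a^n$ tends to zero uniformly away from $\xi$. It also tends to zero in $L^1$, because $\fint J_a^m=1$ and $n<m$. The kernel of $\rd^*\Delta^{-1}$ is $O(|x-y|^{1-m})$, so $\gamma_a\to0$ uniformly away from $\xi$. Consequently the map $a\mapsto\fint x\,b_a^m\big/\fint b_a^m$ extends continuously to the closed unit ball and is the identity on its boundary. It therefore has a zero.
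\end{proof}

\subsection{Proof of Theorem~\ref{thm:even} for \texorpdfstring{$n\ge4$}{n at least 4}}

Normalize $\|\rho\|_m=1$ and apply Lemma~\ref{lem:balance}. Put
\[
T=\|b\|_m>0,\qquad P=\fint b\,\rho^{2n}c^2,\qquad\mathcal D=(\kappa_n-\beta_m)\|\nabla w\|_2^2\ge0 .
\]
Since $w^{2m/(m-2)}=b^m$, Theorem~\ref{thm:Aubin}, Proposition~\ref{prop:energy} and H\"older's inequality give
\begin{equation}\label{eq:TP}
T^{m-2}+\mathcal D+P\le2\fint b\,\rho^{m-1}\le2T .
\end{equation}
By \eqref{eq:Q}, Cauchy--Schwarz and H\"older's inequality,
\[
Q(F)^2=\Big(\fint b^{n-1}\rho^{n+2}c\Big)^2\le P\fint b^{m-4}\rho^4\le P\,T^{m-4}.
\]
Inserting \eqref{eq:TP}, we conclude that
\[
Q(F)^2\le1-(T^{m-3}-1)^2-\mathcal D\,T^{m-4}\le1 .
\]
This is \eqref{eq:goal}.

Suppose $Q(F)=1$. Then $\mathcal D=0$ and $T=1$, so $b\equiv1$. Hence $1=\fint\rho^{n+2}c\le\|\rho\|_m^{n+2}=1$, which forces $\rho\equiv1$ and $c\equiv1$. It follows that $|B|\equiv1$, that is, $\rho_\ell=\rho_{\ell+1}=1$. So all $\lambda_i$ equal $1$, and Lemma~\ref{lem:rigid} applies. Undoing the normalizations gives $F=t\,\Phi^*\pi^*\omega$.\qed

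\subsection{Proof of Theorem~\ref{thm:even} for \texorpdfstring{$n=2$}{n=2}}

Here $m=5$, $Q(F)=\fint\la\alpha,*F^2\ra$ and $|F^2|=2\lambda_1\lambda_2\le|F|^2$. The inequality to be proved is
\begin{equation}\label{eq:n2}
Q(F)\le8^{-1/2}\|F\|_{5/2}^3 .
\end{equation}
We apply Lemma~\ref{lem:W} to maximizers of subcritical problems. If $F$ is smooth and closed and $q>2$, the form $V=|F|^{(q-2)/2}F$ is $C^1$ and satisfies
\begin{equation}\label{eq:closed}
|V|\,\rd V=\tfrac{q-2}q\,\rd|V|\w V .
\end{equation}

\begin{lemma}\label{lem:n2}
There is $q_0\in(\frac52,3)$ with the following property. Let $q\in[\frac52,q_0]$, and let $F$ be a $2$-form on $\Sp^5$ with $\|F\|_q=1$ and $\fint x|F|^q=0$. Assume that $V\in H^1$, that \eqref{eq:closed} holds, and that
\begin{equation}\label{eq:EL}
\mu\,\rd^*(|F|^{q-2}F)=*F^2
\end{equation}
for some $\mu>0$. Then $8\mu^2\le1$, and equality implies $|F|=|F^2|=1$ almost everywhere.
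\end{lemma}

\begin{proof}
Let $f=|F|$. On $\{f>0\}$ put $\varphi=V/|V|$, $Y=\frac2q\nabla|V|/|V|$ and $\Gamma=\mu^{-1}f^{1-q}*F^2$. The chain rule applies to $|F|^{q-2}F=|V|^{1-2/q}V\in W^{1,1}$. Thus \eqref{eq:closed} and \eqref{eq:EL} say that, almost everywhere on $\{f>0\}$,
\[
\rd\varphi=-Y\w\varphi,\qquad\rd^*\varphi=(q-1)Y\ip\varphi+\Gamma .
\]
By \eqref{eq:orth}, $\Gamma$ is orthogonal to $Y\ip\varphi$. At a point where $W=sY$, inequality \eqref{eq:GM} with $j=2$ and $X=-Y/2$ gives
\begin{equation}\label{eq:I2}
I\le\tfrac34|\Gamma|^2-\big(s-\tfrac12\big)|Y\w\varphi|^2-\Big(s(q-1)-(q-1)^2-\tfrac14+\tfrac14\big(q-\tfrac12\big)^2\Big)|Y\ip\varphi|^2 .
\end{equation}
Fix $s=3q/5$, and let $D(q)$ be the smaller of the two coefficients in parentheses. At $q=\frac52$ they are $1$ and $\frac34$, so $\kappa(q)\coloneqq2D(q)/(3s^2)$ satisfies $\kappa(\frac52)=\frac29>\beta_5$. Choose $q_0$ so that $\kappa(q)>\beta_5$ on $[\frac52,q_0]$.

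The form $\chi_\epsilon=\max(f,\epsilon)^{(s-q)/2}V$ is a Lipschitz function of $V$, hence lies in $H^1$. For this form, $W=sY$ where $f>\epsilon$ and $W=qY$ elsewhere. The right-hand side of \eqref{eq:I2} decreases when $s$ is replaced by $q$. So \eqref{eq:W} gives, with $w_\epsilon=|\chi_\epsilon|$,
\[
6\fint w_\epsilon^2+D(q)\fint w_\epsilon^2|Y|^2\le\frac34\fint w_\epsilon^2|\Gamma|^2 .
\]
As $\epsilon\downarrow0$, the function $w_\epsilon$ increases to $w=f^{s/2}$. We have $w^2|\Gamma|^2\le\mu^{-2}f^{6-7q/5}$ and $0<6-7q/5\le q$. Hence $wY\in L^2$, and $w\in H^1$ with $\nabla w=\frac s2wY$. Since $w^{10/3}=f^q$, Theorem~\ref{thm:Aubin} yields
\[
1+(\kappa(q)-\beta_5)\|\nabla w\|_2^2\le\frac18\fint w^2|\Gamma|^2\le\frac1{8\mu^2}\fint f^{6-7q/5}\le\frac1{8\mu^2}.
\]
If $8\mu^2=1$, then $w$ is constant, so $f=1$. Equality in the middle step then gives $|F^2|=1$.
\end{proof}

Fix $q\in(\frac52,q_0]$. The co-closed potential satisfies $\|\alpha\|_5\le C\|F\|_{5/2}$, so $Q$ is continuous on closed $L^q$ forms and $\mu_q\coloneqq\sup Q(F)/\|F\|_q^3$ is finite and positive. Let $\mathcal V_i$ be the sum of the first $i$ eigenspaces of $\Delta$ on exact $2$-forms, and let $F_i$ maximize $Q$ on $\{F\in\mathcal V_i:\|F\|_q=1\}$. Then $Q(F_i)\to\mu_q$ by density, and
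\[
Q(F_i)\fint|F_i|^{q-2}\la F_i,\rd\eta\ra=\fint\la\eta,*F_i^2\ra\qquad\text{whenever }\rd\eta\in\mathcal V_i .
\]
Take $\eta=\rd^*F_i$, so that $\rd\eta=\nabla^*\nabla F_i+6F_i$. Integration by parts gives
\[
\fint|F_i|^{q-2}|\nabla F_i|^2\le C\fint|F_i|^2|\nabla F_i| .
\]
By Cauchy--Schwarz, the forms $V_i=|F_i|^{(q-2)/2}F_i$ satisfy
\[
\|\nabla V_i\|_2^2\le C\fint|F_i|^{6-q}=C\|V_i\|_r^r,\qquad r=\frac{2(6-q)}q\in\Big(2,\frac{14}5\Big).
\]
As $\|V_i\|_2=1$, the Gagliardo--Nirenberg inequality bounds the right-hand side by $C\|V_i\|_{H^1}^{5(r-2)/2}$, and this exponent is less than $2$. Thus $V_i$ is bounded in $H^1$. A subsequence converges weakly in $H^1$ and strongly in $L^2$, so $F_i$ converges in $L^q$ to a maximizer $F$. Identity \eqref{eq:closed} passes to the limit, and \eqref{eq:EL} with $\mu=\mu_q$ is the Euler--Lagrange equation. Finally,
\[
\|(\Phi_a^{-1})^*F\|_q^q=\fint J_a^{5-2q}|F|^q
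\]
is minimal at $a=0$, and differentiating gives $\fint x|F|^q=0$. By Lemma~\ref{lem:n2}, $\mu_q\le8^{-1/2}$. Letting $q\downarrow\frac52$ proves \eqref{eq:n2} for every smooth closed $F$.

Suppose that a smooth $F\ne0$ gives equality. After scaling and a conformal transformation \cite{Her70}, we have $\|F\|_{5/2}=1$ and $\fint x|F|^{5/2}=0$. Then $F$ solves \eqref{eq:EL} with $q=\frac52$ and $8\mu^2=1$. By Lemma~\ref{lem:n2}, $\lambda_1=\lambda_2=2^{-1/2}$ everywhere, and Lemma~\ref{lem:rigid} applies to $\sqrt2F$.\qed

\subsection{Proof of Theorem~\ref{thm:main}(1)}

By \cite[Theorem 1.1]{Z26} we may assume that $n$ is even. Theorem~\ref{thm:even} with $F=u^*\omega$ gives \eqref{eq:CSS}, with equality for all maps $h\circ\pi\circ\Phi$. Conversely, a minimizer in the Hopf class satisfies $u^*\omega=t\,\Phi^*\pi^*\omega$. Since $Q(u^*\omega)=1$, we have $t=1$ and $\Phi$ preserves orientation.

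We conclude as in \cite{Z26}. The map $v=u\circ\Phi^{-1}$ satisfies $v^*\omega=\pi^*\omega$, so $\rd v$ has rank $2n$ and $\ker\rd v=\ker\rd\pi$. Hence $v=h\circ\pi$ with $h^*\omega=\omega$. Such an $h$ is a covering of the simply connected manifold $\CP^n$, and therefore a diffeomorphism.\qed

\section{The energy has infimum zero for \texorpdfstring{$2p>n+1$}{2p>n+1}}\label{sec:zero}

Fix $k$ with $n+2\le k\le2n$, and put $d=m-k$. The lower bound on $k$ is used in the form
\begin{equation}\label{eq:d}
2d+1<m .
\end{equation}
Let $\st:\Sp^m\to\R^m\cup\{\infty\}$ be the stereographic projection from $o=(1,0)\in\mathbb C\times\mathbb C^n$. We write $\B_R$ for the open ball of radius $R$ about $0\in\R^m$.

\subsection{Berger spheres}

For $0<\delta\le1$ let $M_\delta$ be $\Sp^m$ with the metric
\[
g_\delta=\delta^{-2}\pi^*g_{\CP^n}+\theta\otimes\theta .
\]
The map $\pi:M_\delta\to\CP^n$ is $\delta$-Lipschitz, its fibers have length $2\pi$, and $\mathrm U(n+1)$ acts transitively by isometries. In the coordinates
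\begin{equation}\label{eq:chart}
z=e^{it}\frac{(1,\delta y)}{\sqrt{1+\delta^2|y|^2}},\qquad y\in\mathbb C^n,\quad t\in\R,\quad|y|^2+t^2\le1,
\end{equation}
the metric extends smoothly to $\delta=0$, where it is Euclidean. So the curvature of $M_\delta$ is bounded, and its injectivity radius is bounded below, independently of $\delta$.

A constant is \emph{uniform} if it depends only on $n$. A map, or a framing, is \emph{controlled} if in the charts \eqref{eq:chart} and their $\mathrm U(n+1)$-translates its derivatives of each positive order have uniform bounds. For a framing we also require uniform bounds on $\Theta$ and $\Theta^{-1}$.

Triangulate $M_\delta$ by (T4), and let $K$ be the $d$-skeleton. Write $K^r$ for its open $r$-neighborhood in $M_\delta$. After an isometry we may assume that $o$ is the barycenter of an $m$-simplex, so its distance from $K$ has a uniform lower bound. By comparison of volumes, a unit ball meets a uniformly bounded number of simplices. Therefore, with a uniform $C$,
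\begin{equation}\label{eq:cover}
\text{the part of $K$ in a unit ball is covered by $C\eta^{-d}$ balls of radius $\eta$, for all }\eta\in(0,1].
\end{equation}

\subsection{A uniform embedding of the skeleton}

The diameter of $M_\delta$ is of order $1/\delta$. The next result places a uniform neighborhood of $K$ in a much smaller Euclidean ball.

\begin{proposition}\label{prop:embed}
There are uniform constants $r,C>0$ with the following property. For every $\epsilon>0$ and all sufficiently small $\delta$, there is a smooth embedding $f:K^r\to\B_{2\epsilon/\delta}$ such that $|(\rd f)^{-1}|\le C$ and the framings $\rd f$ and $\rd\,\st$ are homotopic.
\end{proposition}

We first deduce a uniform version of (T2) by compactness.

\begin{lemma}\label{lem:local}
Fix $r_0\in(0,1)$ and constants $C_0,C_1,\dots$. Let $\mathcal F$ be the set of triples $(f,\Theta,Z)$ such that
\begin{itemize}
\item $(f,\Theta)$ is a formal immersion of $\overline{\B}_4$, and for each $i$ the $C^i$ norms of $\rd f$, $\Theta$ and $\Theta^{-1}$ are at most $C_i$;
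\item $Z\subset\overline{\B}_3$ is compact, possibly empty, and is covered by at most $C_0\eta^{-d}$ closed balls of radius $\eta$ for each $\eta\in(0,1]$;
\item $\Theta=\rd f$ on the $r_0$-neighborhood of $Z$.
\end{itemize}
Then each such $(f,\Theta)$ can be deformed to a formal immersion $(f',\Theta')$ which is holonomic on $\B_{3/2}$. The deformation is supported in $\B_2$ and is constant on the $r'$-neighborhood of $Z$. The number $r'>0$, and bounds for all $C^i$ norms of $f'-f$, $\Theta'$ and $\Theta'^{-1}$, depend only on $\mathcal F$.
\end{lemma}

\begin{proof}
Normalize $f(0)=0$. Then $\mathcal F$ is compact for the $C^\infty$ topology on $(f,\Theta)$ and the Hausdorff topology on $Z$. So it suffices to prove the assertion in a neighborhood of a given $(\hat f,\hat\Theta,\hat Z)\in\mathcal F$.

Since $d<m-1$, the set $\hat Z$ has zero $(m-1)$-dimensional measure, and $\B_4\setminus\hat Z$ is connected. Take a smooth homotopy given by (T2) and replace its time parameter $t$ by $t\chi(x)$, where $\chi\in C_c^\infty(\B_2,[0,1])$ equals $1$ on $\B_{3/2}$. The resulting homotopy $(\hat f_t,\hat\Theta_t)$ is supported in $\B_2$ and ends at a pair which is holonomic on $\B_{3/2}$. It is constant on the $2r'$-neighborhood of $\hat Z$, for some $0<r'<r_0/2$. For a nearby triple set
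\[
f_t=f+\hat f_t-\hat f,\qquad
\Theta_t=\Theta+\hat\Theta_t-\hat\Theta+t\chi\big[(\rd f-\Theta)-(\rd\hat f-\hat\Theta)\big].
\]
Then $\Theta_t$ is close to $\hat\Theta_t$, hence invertible with bounded inverse. We have $\Theta_1=\rd f_1$ on $\B_{3/2}$. Nothing changes on the $r'$-neighborhood of $Z$, which lies in the $2r'$-neighborhood of $\hat Z$. The remaining bounds can be read off from the formulas.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
\emph{Step 1: a map of bounded multiplicity.}
Fix a smooth triangulation of $\CP^n$. Sending its vertices to points in general position and extending linearly, we get a Lipschitz map $\phi:\CP^n\to\R^{2n}$ which is bi-Lipschitz on each simplex. By (T3), a closed ball containing $\phi(\CP^n)$ has a $C^1$ isometric embedding $\iota$ into $\B_\epsilon$. The map $\iota$ is $1$-Lipschitz. By compactness, $|x-y|\le2|\iota(x)-\iota(y)|$ whenever the right-hand side is small enough.

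Hence $f_*=\delta^{-1}\iota\circ\phi\circ\pi:M_\delta\to\B_{\epsilon/\delta}$ is uniformly Lipschitz. For small $\delta$, the preimage of a unit ball lies over a uniformly bounded number of subsets of $\CP^n$ of diameter at most $C\delta$. It follows that
\begin{equation}\label{eq:mult}
\text{the preimage of each unit ball is covered by a uniformly bounded number of unit balls.}
\end{equation}
Smoothing $f_*$ with a partition of unity at unit scale gives a controlled map $f$. This map and all its modifications below stay within a uniform distance of $f_*$. They therefore satisfy \eqref{eq:mult}, and for small $\delta$ they take values in $\B_{2\epsilon/\delta}$.

\emph{Step 2: a controlled framing.}
Let $J:TM_\delta\to T\Sp^m$ be the bundle isometry which fixes vertical vectors and multiplies horizontal vectors by $1/\delta$. As a $\mathbb C^{n+1}$-valued $1$-form it is
\[
J=\delta^{-1}(\rd z-iz\,\theta)+iz\,\theta .
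\]
It is $\mathrm U(n+1)$-equivariant, and in the chart \eqref{eq:chart} it extends smoothly to $\delta=0$. For $z=(z_0,z')$ and $0\le s\le1$, let $\nu_s(z)$ be the unit vector in the direction of
\[
\big(z_0,\;z'+s\,\Psi(z'/\delta)\big),\qquad\Psi(\zeta)=\zeta/\sqrt{1+|\zeta|^2}.
\]
Then $\la\nu_s(z),z\ra\ge\frac12$, and $\nu_s(z)=o$ only for $z=o$. Let $\Pi_\nu$ be the orthogonal projection onto $\nu^\perp$. The forms
\[
\Theta^s=(\rd\,\st)_{\nu_s}\circ\Pi_{\nu_s}\circ J
\]
are framings of $\Sp^m\setminus\{o\}$, and $\Theta^0$ is homotopic to $\rd\,\st$.

In each of our charts, $z'/\delta=e^{it}(\zeta_0+\psi(y))$, where $\zeta_0$ is constant and all derivatives of $\psi$ have uniform bounds. All derivatives of $\Psi$ are bounded, and $\Psi(e^{it}\zeta)=e^{it}\Psi(\zeta)$. So $\nu_1$ is controlled. If $\nu_1(z)$ is close to $o$, then $z'/\delta$ is close to $0$ and $z_0$ is close to $1$, so $z$ is close to $o$ in $M_\delta$. Thus, on a uniform neighborhood of $K$, the map $\nu_1$ stays a uniform distance from $o$, and $\Theta\coloneqq\Theta^1$ is a controlled framing.

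\emph{Step 3: a controlled immersion.}
Rescaling our charts by a uniform factor, choose charts $\psi_i:\overline{\B}_4\to M_\delta$ with images in this neighborhood, centered at a uniformly separated subset of $K$, such that the sets $\psi_i(\B_1)$ cover $K$. Split them into a uniformly bounded number of groups, with disjoint images within each group. Let $K_j$ be the part of $K$ covered by the sets $\psi_i(\overline{\B}_1)$ of the first $j$ groups.

Suppose that $(f,\Theta)$ is controlled, and holonomic on a uniform neighborhood of $K_j$. Apply Lemma~\ref{lem:local} in each chart of the next group, with $Z=\psi_i^{-1}(K_j)\cap\overline{\B}_3$. The new pair is controlled, and holonomic on a uniform neighborhood of $K_{j+1}$. Starting from $K_0=\emptyset$, after a uniformly bounded number of steps we obtain a controlled immersion $f$ of a uniform neighborhood of $K$. It satisfies $|(\rd f)^{-1}|\le C$, and $\rd f$ is homotopic to $\rd\,\st$.

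\emph{Step 4: removing double points.}
There are uniform $r_1,\eta_0\in(0,\frac14)$ such that every map which is $\eta_0$-close to $f$ in $C^1$ is injective, with uniformly invertible differential, on each ball $\B(x,10r_1)\subset M_\delta$ with $x\in K$. Choose a maximal $r_1$-separated set $\{x_i\}\subset K$. Choose controlled cutoff functions $\chi_i$ with values in $[0,1]$, equal to $1$ on $\B(x_i,r_1)$ and supported in $\B(x_i,2r_1)$. By \eqref{eq:mult}, the indices can be split into a uniformly bounded number of groups such that, within a group, the sets $f(\B(x_i,2r_1))$ are at mutual distance at least $1$.

We treat the groups in turn. At each stage we add $\sum_i\chi_iv_i$ to the current map $f$, summing over the group, where $|v_i|\le a$ for a small uniform $a$. Consider
\[
E_i=\B_1\cap\big\{f(y)-f(x):\ x\in K\cap\B(x_i,r_1),\ y\in K\setminus\B(x_i,2r_1)\big\}.
\]
By \eqref{eq:cover} and \eqref{eq:mult}, the $\eta$-neighborhood of $E_i$ has volume at most $C\eta^{m-2d}$. So for some $\eta\in(0,\frac12)$ depending only on $a$ and $n$, we can choose $v_i\in\B_a$ outside this neighborhood. After this stage, $|f(x)-f(y)|\ge\eta$ for all $x\in K\cap\B(x_i,r_1)$ and $y\in K\setminus\B(x_i,2r_1)$. Indeed, either $f(y)$ has not moved, or $y$ lies in another ball of the same group and the distance is at least $\frac12$.

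At each stage we take $a$ so small that the total perturbation stays below $\eta_0$ in $C^1$, and that each earlier separation retains half of its original size. The final map satisfies $|f(x)-f(y)|\ge\eta_*$, with a uniform $\eta_*>0$, for all $x,y\in K$ at distance at least $3r_1$. It is also injective on the balls $\B(x,10r_1)$, and its differential is uniformly bounded. Hence it is injective on $K^r$ for a uniform $r>0$. For $\eta_0$ small, the homotopy class of $\rd f$ has not changed.
\end{proof}

\subsection{Unknotting}

\begin{lemma}\label{lem:unknot}
For $f$ as in Proposition~\ref{prop:embed}, there is a diffeomorphism $G_0:\Sp^m\to\R^m\cup\{\infty\}$, isotopic to $\st$, which agrees with $f$ on some neighborhood of $K$.
\end{lemma}

\begin{proof}
By (T1) there is a smooth regular homotopy $f_t:K^r\to\R^m$ from $\st$ to $f$. For a linear map $L:\R^{m+1}\to\R^m$ consider $f_t^L=f_t+t(1-t)L$. Given distinct $x,y\in K$ and $0<t<1$, the equation $f_t^L(x)=f_t^L(y)$ confines $L$ to an affine subspace of codimension $m$. These subspaces depend in a locally Lipschitz way on $2d+1$ parameters. By \eqref{eq:d} their union has measure zero.

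We can therefore choose a small $L$ for which every $f_t^L$ is injective on $K$ and is an immersion near $K$. By compactness, $f_t^L$ is an isotopy of embeddings of some neighborhood of $K$. The isotopy extension theorem provides $G_0$.
\end{proof}

We have no estimate for $G_0$ or for the size of this neighborhood, and none will be needed.

\subsection{Proof of Theorem~\ref{thm:dil}}

Every homotopy class contains the composition of $\pi$ with a smooth self-map of $\Sp^m$. So it suffices to treat the class of $\pi$. Fix $\epsilon>0$, and take $\delta$, $f$ and $G_0$ as above.

Let $K^*$ be the union of those simplices of the barycentric subdivision which are disjoint from $K$. Its dimension is $m-d-1=k-1$. Each $m$-simplex of the subdivision is the join of a simplex in $K$ and a simplex in $K^*$, so its points can be written as $(1-\tau)x+\tau y$ with $x\in K$ and $y\in K^*$. This defines a function $\tau:M_\delta\to[0,1]$. For a piecewise linear $\psi:[0,1]\to[0,1]$ fixing $0$ and $1$, let $P_\psi$ be the map which replaces $\tau$ by $\psi(\tau)$. It is homotopic to the identity, and its Lipschitz constant is bounded in terms of $n$ and $\psi$.

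Choose a uniform $\tau_0\in(0,\frac12)$ with $\{\tau\le2\tau_0\}\subset K^r$. Then choose $\tau_1\in(0,\tau_0)$ such that $G_0=f$ on $\{\tau\le\tau_1\}$. Let $R=P_\psi$, where $\psi$ is a piecewise linear homeomorphism with $\psi(\tau_0)=\tau_1$ which is the identity on $[2\tau_0,1]$. Let $R'$ equal $f\circ R\circ f^{-1}$ on $f(K^r)$, and the identity elsewhere. Then
\[
G\coloneqq R'^{-1}\circ G_0\circ R:\Sp^m\to\R^m\cup\{\infty\}
\]
is a bi-Lipschitz homeomorphism of spheres, homotopic to $\st$, and $G=f$ on $\{\tau\le\tau_0\}$.

Next let $P=P_\psi$ with $\psi(\tau)=\min(1,\tau/\tau_0)$. This map is uniformly Lipschitz on $M_\delta$ and sends $\{\tau\ge\tau_0\}$ into $K^*$. Define
\[
\Xi\coloneqq G^{-1}\circ\Big(\frac\epsilon\delta\,\st\Big):\Sp^m\to M_\delta,\qquad u\coloneqq\pi\circ P\circ\Xi .
\]
The map $u$ is Lipschitz and homotopic to $\pi$.

On the open set $\Omega=\Xi^{-1}(\{\tau<\tau_0\})$ we have $\Xi=f^{-1}\circ(\frac\epsilon\delta\st)$. Since $f$ takes values in $\B_{2\epsilon/\delta}$, we also have $|\st|\le2$ there. Hence $|\rd\Xi|\le C\epsilon/\delta$ on $\Omega$. As $\pi:M_\delta\to\CP^n$ is $\delta$-Lipschitz, it follows that $|\rd u|\le C\epsilon$ almost everywhere on $\Omega$.

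Outside $\Omega$, the map $u$ takes values in $\pi(K^*)$, which has zero $k$-dimensional Hausdorff measure. By the area formula on $k$-dimensional coordinate slices, $\Lambda^k\rd u=0$ almost everywhere there. Altogether $\|\Lambda^k\rd u\|_{L^\infty}\le C\epsilon^k$ with a uniform $C$, and $\epsilon$ was arbitrary.\qed

\subsection{Proof of Theorem~\ref{thm:main}(2)}

Apply Theorem~\ref{thm:dil} with $k=2p$. Since $|u^*(\omega^p)|\le C|\Lambda^{2p}\rd u|$, each homotopy class contains Lipschitz maps $u$ with $\E_p(u)$ as small as we like. Embed $\CP^n$ in a Euclidean space, mollify $u$, and project back to $\CP^n$. This gives smooth maps $u_i\to u$ uniformly, with $\rd u_i$ bounded and, along a subsequence, $\rd u_i\to\rd u$ almost everywhere. For large $i$ the map $u_i$ is homotopic to $u$, and $\E_p(u_i)\to\E_p(u)$ by dominated convergence. So the infimum over smooth maps is zero.

Finally, $\E_p(u)=0$ implies $u^*(\omega^n)=0$ and hence $\CS(u)=0$. The infimum is therefore not attained in a nontrivial class.\qed

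\end{document}
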